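\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{center}
\large\bf
Sobolev spaces on arbitrary domains\\
and fractional semigroups via Riesz means
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{{\it Mathematics Subject Classification}: Primary 46E35; Secondary 47A60, 47D06.

{\it Keywords}: Dirichlet Laplacian, Sobolev spaces, Riesz means, Gagliardo--Nirenberg inequality, analytic semigroup}

\vskip5mm

\begin{center}
\begin{minipage}{125mm}
\footnotesize
{\sc Abstract.}
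We give a short proof of the three theorems of Farwig and Iwabuchi on Sobolev spaces, Gagliardo--Nirenberg inequalities and fractional semigroups for the Dirichlet Laplacian on an arbitrary domain. No spectral multiplier theorem is quoted. The kernel of one Riesz mean is estimated directly from the Gaussian bound, and Taylor's formula transfers the estimate to the other operators. The method also gives the limiting Gagliardo--Nirenberg inequality which these authors conjectured.
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns Sobolev spaces of fractional order on domains with no boundary regularity. On $\R^d$ these are the potential spaces of Aronszajn--Smith \cite{AS} and Calder\'on \cite{Ca}. On a general domain, smoothness can be measured by powers of the Dirichlet Laplacian. Iwabuchi, Matsuyama and Taniguchi \cite{IMT18,IMT19} constructed distributions and Besov spaces in this way, and Iwabuchi \cite{Iw} treated the fractional semigroups on those Besov spaces. Building on these papers, Farwig and Iwabuchi \cite{FI} introduced the corresponding Sobolev spaces and proved three theorems about them. Our aim is to prove all three by a simpler argument, without using any result of the four papers just mentioned.

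Let $\Omega\subset\R^d$, $d\ge1$, be a non-empty open set, and let $A=-\Delta$ be the non-negative self-adjoint operator with
\[
\mathcal D(A)=\{f\in H^1_0(\Omega)\mid \Delta f\in L^2(\Omega)\}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$ and $\|\cdot\|_{r\to p}$ for operator norms. Fix a non-negative $\phi_0\in C_0^\infty(\R)$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\phi_0(2^{-j}\lambda)=1$ for $\lambda>0$, and put $\Phi_j=\phi_0(2^{-j}\sqrt A)$. The following definitions are those of \cite{IMT19,FI}.

\begin{definition}
{\rm (i)} The space $\X=\X(A)$ consists of all $g\in\bigcap_m\mathcal D(A^m)$ such that $A^mg\in L^1$ for $m=0,1,\dots$. Its topology is given by
\[
p_m(g)=\|g\|_1+\sup_{j\ge1}2^{mj}\|\Phi_jg\|_1,\qquad m=1,2,\dots.
\]
{\rm (ii)} The space $\Z=\Z(A)$ consists of all $g\in\X$ for which the semi-norms
\[
q_m(g)=\|g\|_1+\sup_{j\in\mathbb Z}2^{m|j|}\|\Phi_jg\|_1,\qquad m=1,2,\dots,
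\]
are finite, and carries their topology. The duals are denoted by $\X'$ and $\Z'$.
\end{definition}

Functions of $A$ act on $\X$ and $\Z$ by the spectral theorem, and on the duals by transposition; see Lemma~\ref{lem:test}. The dyadic series and subordination integrals of \cite{FI} converge in $L^2$ to these same operators. Since $A$ commutes with complex conjugation, we may use the bilinear pairing $\langle h,g\rangle=\int_\Omega hg\dd x$, for which all functions of $A$ are symmetric. We say that $h\in L^p$ \emph{represents} a distribution $f$ if $\langle f,g\rangle=\langle h,g\rangle$ for every test function $g$. Then $\|f\|_p$ denotes the infimum of $\|h\|_p$ over such $h$, and is infinite if there is none.

\begin{definition}
For $s\in\R$ and $1\le p\le\infty$, let
\begin{align*}
H^s_p(A)&=\{f\in\X'\mid \|f\|_{H^s_p}:=\|(1+A)^{s/2}f\|_p<\infty\},\\
\dot H^s_p(A)&=\{f\in\Z'\mid \|f\|_{\dot H^s_p}:=\|A^{s/2}f\|_p<\infty\}.
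\end{align*}
\end{definition}

To treat both scales together, we let $(\T,\Lambda,E^s_p)$ stand for either of
\[
\big(\X,\ (1+A)^{1/2},\ H^s_p(A)\big),\qquad \big(\Z,\ A^{1/2},\ \dot H^s_p(A)\big).
\]
The three theorems below contain Theorems 1.4, 1.5 and 1.6 of \cite{FI}, in this order. The first describes the spaces.

\begin{thm}\label{thm:1}
Let $s\in\R$, $1\le p\le\infty$ and $1/p+1/p'=1$.
\begin{enumerate}
\item[(i)] $E^s_p$ is a Banach space, and $\T\hookrightarrow E^s_p\hookrightarrow\T'$.
\item[(ii)] If $p<\infty$, then $(E^s_p)'\cong E^{-s}_{p'}$.
\item[(iii)] For every $s_0\in\R$, $\Lambda^{s_0}$ is an isomorphism of $E^s_p$ onto $E^{s-s_0}_p$.
\item[(iv)] If $1<r\le p<\infty$, then $E_r^{s+d(1/r-1/p)}\hookrightarrow E^s_p$.
\item[(v)] If $s<d/p$, then restriction to $\Z$ gives an isometric isomorphism
\[
\Big\{f\in\X'\Bigm| \|f|_{\Z}\|_{\dot H^s_p}<\infty,\ f=\sum_{j\in\mathbb Z}\Phi_jf\text{ in }\X'\Big\}\simeq\dot H^s_p(A).
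\]
\end{enumerate}
\end{thm}

\noindent{\bf Remark.}
A representing function is unique except for $L^\infty$ in $\Z'$ (Lemma~\ref{lem:unique}). There it is determined modulo
\[
\N=\{h\in L^\infty\mid\langle h,g\rangle=0\text{ for all }g\in\Z\}.
\]
This space is trivial if $\Omega$ has finite measure, but contains the constants if $\Omega=\R^d$, a point not discussed in \cite{FI}. The isomorphism in (ii) is the isometry given by the natural pairing, unless $E^s_p=\dot H^s_1(A)$ and $\N\ne0$. In that case the pairing depends on the representing function, and we prove (ii) as an isomorphism of Banach spaces.

\vskip3mm

The second theorem is an inequality of Gagliardo--Nirenberg type. For the whole space we refer to Hajaiej, Molinet, Ozawa and Wang \cite{HMOW} and to the recent classification by Chen \cite{Ch}.

\begin{thm}\label{thm:2}
Let $s,s_0>0$, $1\le p,r,r_0\le\infty$ and $0<\theta<1$ be related by
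\begin{equation}\label{scaling}
s-\frac dp=-\theta\,\frac dr+(1-\theta)\Big(s_0-\frac d{r_0}\Big).
\end{equation}
Put $\beta=s_0-d/r_0+d/r$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\beta\ne0$, $\max\{r,r_0\}\le p$ and $s\le(1-\theta)s_0$;
\item[(b)] $\beta\ne0$, $\min\{r,r_0\}\le p<\max\{r,r_0\}$ and $s<(1-\theta)s_0$;
\item[(c)] $r,r_0>1$ and $s=(1-\theta)s_0$.
\end{enumerate}
Then, for all $f\in L^r\cap\dot H^{s_0}_{r_0}(A)$,
\[
\|f\|_{\dot H^s_p}\le C\|f\|_r^\theta\,\|f\|_{\dot H^{s_0}_{r_0}}^{1-\theta}.
\]
\end{thm}

\noindent{\bf Remark.}
Cases (a) and (b) are the theorem of \cite{FI}. Case (c) includes the conjecture stated after it. By \cite[Theorem 1.1]{Ch}, the assumption $r_0>1$ cannot be dropped from (c), even on $\R^d$.

\vskip3mm

The third theorem deals with the semigroup $S(t)=e^{-tA^{\alpha/2}}$. Let $\lambda_1\ge0$ be the bottom of the spectrum of $A$. By Poincar\'e's inequality, $\lambda_1>0$ if $\Omega$ is bounded.

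\begin{thm}\label{thm:3}
Let $\alpha>0$, $s\in\R$, $1\le p\le\infty$ and $\kappa=\frac12\lambda_1^{\alpha/2}$. The constants below do not depend on $t>0$.
\begin{enumerate}
\item[(i)] $\|S(t)f\|_{E^s_p}\le Ce^{-\kappa t}\|f\|_{E^s_p}$.
\item[(ii)] If $s_1\le s_2$, $1\le p_1\le p_2\le\infty$ and $\delta=d(1/p_1-1/p_2)$, then
\begin{align*}
\|S(t)f\|_{\dot H^{s_2}_{p_2}}&\le C\,t^{-(s_2-s_1)/\alpha}\,t^{-\delta/\alpha}e^{-\kappa t}\|f\|_{\dot H^{s_1}_{p_1}},\\
\|S(t)f\|_{H^{s_2}_{p_2}}&\le C\big(1+t^{-(s_2-s_1)/\alpha}\big)t^{-\delta/\alpha}e^{-\kappa t}\|f\|_{H^{s_1}_{p_1}}.
\end{align*}
\item[(iii)] Let $f\in E^s_p$. If $p<\infty$, then $S(t)f\to f$ in $E^s_p$ as $t\to0$. If $p=\infty$, the convergence is weak-$*$: for any $h\in L^\infty$ representing $\Lambda^sf$, the function $S(t)h-h$ represents $\Lambda^s(S(t)f-f)$, and
\[
\lim_{t\to0}\int_\Omega (S(t)h-h)\,\overline{\Lambda^{-s}g}\dd x=0\qquad\text{for all }g\in E^{-s}_1.
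\]
\item[(iv)] $S$ extends to a holomorphic map from $\{\operatorname{Re}z>0\}$ to $\mathcal L(E^s_p)$, bounded on each sector $|\arg z|\le\omega<\pi/2$. If $p<\infty$, it is an analytic semigroup whose generator is $-A^{\alpha/2}$, with domain $H^{s+\alpha}_p(A)$ or $\dot H^s_p(A)\cap\dot H^{s+\alpha}_p(A)$, respectively.
\end{enumerate}
\end{thm}

We now compare the proofs. The argument of \cite{FI} starts from a spectral multiplier theorem, obtained in \cite{IMT18} by commutator estimates in amalgam spaces and in \cite{DOS} from heat kernel bounds in complex time. It then uses the distribution theory of \cite{IMT19}, the Besov estimates of \cite{Iw}, subordination to $e^{-tA^\ell}$, resolvent estimates and Marcinkiewicz interpolation. Other routes to some of these steps are known. Smooth multipliers can be treated by finite propagation speed \cite{CGT}, and analyticity on $L^p$ follows from \cite{Ou}, \cite{dL} and subordination.

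We use none of these tools. The Riesz means $R_u=(1-A/u)_+^n$ are estimated by summing an exponential series, and Taylor's formula gives
\[
F(A)=\frac{(-1)^{n+1}}{n!}\int_{\lambda_1}^\infty R_u\,u^nF^{(n+1)}(u)\dd u .
\]
This requires no smoothness of $F$ at the origin, the lack of which is the reason for subordination in \cite{FI}. Boundedness, smoothing, exponential decay and analyticity are therefore read off from one scalar integral, for all $\alpha$ and $p$ at once. For Theorem~\ref{thm:2} (a), (b), we replace the case analysis of \cite{FI} by one estimate, applied with the exponents $\theta\pm\varepsilon$.

The ingredients are classical, and our contribution is the reduction to them. Expanding a multiplier in the unitary operators $\exp(i\tau e^{-A})$ is Dixmier's method \cite{Di}. It was used for Riesz means by Hulanicki--Jenkins \cite{HJ} and Hebisch \cite{He}, and Lemma~\ref{lem:riesz} is a crude form of their estimates; a variant with the resolvent appears in \cite{IMT18,Iw}. The passage from Riesz means to general multipliers is that of Trebels \cite{Tr}. The factorization \eqref{stein} follows Stein \cite[Chapter V, \S3.2]{St}. The dyadic approach to Theorem~\ref{thm:2} is as in \cite{MO,HMOW,FI,Ch}, and case (c) uses Hedberg's pointwise argument \cite{Hed}; see also \cite{MS}.

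Section 2 contains the kernel estimate and the facts about test functions. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Sections 3, 4 and 5.

\section{Preliminaries}

Functions on $\Omega$ are extended by zero to $\R^d$. The only estimate for $A$ that we quote is the following \cite[Example 2.1.8]{Da}: the kernel $K_t(x,y)$ of $e^{-tA}$, which is symmetric and continuous on $(0,\infty)\times\Omega\times\Omega$, satisfies
\begin{equation}\label{gauss}
0\le K_t(x,y)\le G_t(x-y),\qquad G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}.
\end{equation}
In particular $\|e^{-tA}\|_{2\to\infty}\to0$ as $t\to\infty$, so $0$ is not an eigenvalue of $A$. Hence $F(A)$ depends only on the values of $F$ on $(0,\infty)$, and $\sum_{j\in\mathbb Z}\Phi_j=1$ strongly in $L^2$.

Fix $n=d+4$, and put for $u>0$
\[
R_u=(1-A/u)_+^n,\qquad k_u(x)=u^{d/2}(1+\sqrt u\,|x|)^{-d-1}.
\]

\begin{lem}\label{lem:riesz}
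$R_u$ has a symmetric kernel, measurable in $(u,x,y)$, such that $|R_u(x,y)|\le Ck_u(x-y)$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Put $P=e^{-A/u}$ and $\rho=\sqrt u\,|x-y|$. The function $v^{-2}(1+\log v)_+^n$ on $(0,1]$ vanishes for $v\le1/e$ and extends to a compactly supported $w\in C^{d+3}(\R)$. By Fourier inversion,
\begin{equation}\label{fourier}
R_u=Pw(P)P=\int_{\R}\widehat w(\tau)\,Pe^{i\tau P}P\dd\tau,\qquad |\widehat w(\tau)|\le C(1+|\tau|)^{-d-3}.
\end{equation}
The operator $Pe^{i\tau P}P$ has the continuous symmetric kernel
\[
T_\tau(x,y)=\sum_{\ell=0}^\infty\frac{(i\tau)^\ell}{\ell!}K_{(\ell+2)/u}(x,y),
\]
which we bound in two ways. Since $e^{i\tau P}$ is unitary,
\[
|T_\tau(x,y)|\le\|P\|_{2\to\infty}\|P\|_{1\to2}\le\|G_{1/u}\|_{L^2(\R^d)}^2\le u^{d/2}.
\]
Since $\rho^2/4t\ge\rho-t$, \eqref{gauss} gives $K_{t/u}(x,y)\le u^{d/2}e^{t-\rho}$ for $t\ge1$. Summing the series, we get $|T_\tau(x,y)|\le u^{d/2}e^{a-\rho}$ with $a=2+e|\tau|$. Because $1+\rho\le(1+a)(1+(\rho-a)_+)$, the two bounds yield
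\[
|T_\tau(x,y)|\le u^{d/2}e^{-(\rho-a)_+}\le C(1+|\tau|)^{d+1}k_u(x-y).
\]
Inserting this in \eqref{fourier} proves the lemma.
\end{proof}

We call $F\in C^\infty(0,\infty)$ \emph{admissible} if $u^\ell F^{(\ell)}(u)\to0$ as $u\to\infty$ for $0\le\ell\le n$, and
\[
\mu_F(u):=\frac{(-1)^{n+1}}{n!}\,u^nF^{(n+1)}(u)\ \in L^1(0,\infty).
\]

\begin{prop}\label{prop:calc}
If $F$ is admissible, then
\begin{equation}\label{taylor}
F(A)=\int_{\lambda_1}^\infty R_u\,\mu_F(u)\dd u
\end{equation}
has a symmetric kernel, through which it acts boundedly on every $L^p$. For $1\le r\le p\le\infty$ and $\delta=d(1/r-1/p)$,
\begin{equation}\label{main}
\|F(A)\|_{r\to p}\le C\int_{\lambda_1}^\infty u^{\delta/2}|\mu_F(u)|\dd u.
\end{equation}
\end{prop}

\begin{proof}
Write Taylor's formula of order $n$ at a point $b$, with integral remainder, and let $b\to\infty$. The polynomial part tends to zero, which leaves
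\[
F(\lambda)=\int_0^\infty(1-\lambda/u)_+^n\,\mu_F(u)\dd u,\qquad\lambda>0.
\]
As $R_u=0$ for $u\le\lambda_1$, the spectral theorem and Fubini's theorem give \eqref{taylor}, weakly on $L^2$. By Lemma~\ref{lem:riesz}, the same formula holds for the kernels, and
\begin{equation}\label{pointwise}
|F(A)h|\le C\int_{\lambda_1}^\infty(k_u*|h|)\,|\mu_F(u)|\dd u .
\end{equation}
Finally, $\|k_u*|h|\|_p\le Cu^{\delta/2}\|h\|_r$ by Young's inequality.
\end{proof}

Identities between such operators and their products hold for the kernels once they hold on $L^2$, and so they hold on every $L^p$. We record three examples.

First, let $\Psi_j=\sum_{i\le j}\Phi_i$. The symbol of $\Psi_0$ equals $1$ on $(0,1]$ and $0$ on $[4,\infty)$. Thus $\Psi_0$ and $A^{s/2}\Phi_0$ have admissible symbols $F$ with $\mu_F\in C_0^\infty(0,\infty)$. Since $\mu_{F(t\,\cdot)}(u)=t\mu_F(tu)$, we obtain from \eqref{main}
\begin{equation}\label{dyadic}
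\|\Psi_j\|_{r\to p}\le C2^{\delta j},\qquad \|A^{s/2}\Phi_j\|_{r\to p}\le C2^{(s+\delta)j}
\end{equation}
for $s\in\R$ and $j\in\mathbb Z$. As $\Phi_j=(\Phi_{j-1}+\Phi_j+\Phi_{j+1})\Phi_j$, it follows that
\begin{equation}\label{bern}
\|A^{s/2}\Phi_jh\|_p\le C2^{(s+\delta)j}\|\Phi_jh\|_r .
\end{equation}

Second, $(1+u)^{-\sigma}$ is admissible for every $\sigma>0$.

Third, for $\sigma>0$ we have
\begin{equation}\label{stein}
(1+A)^{\sigma/2}=W_\sigma(A)(1+A^{\sigma/2}),\qquad W_\sigma(u)=\frac{(1+u)^{\sigma/2}}{1+u^{\sigma/2}},
\end{equation}
and both functions $F=W_\sigma^{\pm1}-1$ are admissible. Indeed, $F$ is a smooth function of the pair $(u,u^{\sigma/2})$ which vanishes at $(0,0)$, and $F(1/u)=F(u)$. Hence $|(u\partial_u)^\ell F(u)|\le C_\ell\min\{u,1/u\}^{\min\{1,\sigma/2\}}$ for all $\ell\ge0$. In particular, $W_\sigma(A)$ is an automorphism of every $L^p$.

\begin{lem}\label{lem:test}
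Let $s\in\R$, $\sigma>0$, $1\le p\le\infty$, and let $F$ be admissible.
\begin{enumerate}
\item[(i)] $\Z\hookrightarrow\X\hookrightarrow L^p$.
\item[(ii)] $F(A)$, $\Lambda^s$ and $A^{\sigma/2}$ map $\T$ continuously into itself.
\item[(iii)] For $g\in\Z$, the series $\sum_{j\in\mathbb Z}A^{s/2}\Phi_jg$ converges absolutely in $L^p$ to $A^{s/2}g$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $F(A)$ is bounded on $L^1$ and $L^2$ and commutes with $A$ and $\Phi_j$. It is therefore continuous on $\X$ and on $\Z$.

Let $g\in\X$. From $\Phi_jg=A^{-m}\Phi_jA^mg$ and \eqref{dyadic} we see that $p_m(g)<\infty$. Applying \eqref{dyadic} and \eqref{bern} to the $L^2$ expansions $g=\Psi_0g+\sum_{j\ge1}\Phi_jg$ and $Ag=\sum_{j\in\mathbb Z}A\Phi_jg$, we find
\[
\|g\|_p\le Cp_{d+1}(g),\qquad p_m(Ag)\le Cp_{m+2}(g).
\]
The first bound and $p_m\le q_m$ prove (i). By the second, the operator $(1+A)^{s/2}=(1+A)^\ell(1+A)^{s/2-\ell}$, where $\ell>s/2$ is a positive integer, is continuous on $\X$. So is $A^{\sigma/2}$, by \eqref{stein}.

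Let $g\in\Z$. By \eqref{bern}, for every $m$,
\[
\|A^{s/2}\Phi_jg\|_p\le C2^{(|s|+d-m)|j|}q_m(g).
\]
Thus the series in (iii) converges absolutely in every $L^p$. Since $A^{s/2}$ is closed on $L^2$, we have $g\in\mathcal D(A^{s/2})$, and the sum is $A^{s/2}g$. As this holds for every $s$, we have $A^{s/2}g\in\X$. The same bound gives $q_m(A^{s/2}g)\le Cq_{m'}(g)$ for $m'\ge m+|s|+d$.
\end{proof}

By transposition, the operators in (ii) act on $\T'$ and commute there, and $\Lambda^s\Lambda^{s_0}=\Lambda^{s+s_0}$. By the symmetry of its kernel, $F(A)$ maps a function representing $f$ to a function representing $F(A)f$. We also note that $C_0^\infty(\Omega)\subset\X$ and that
\begin{equation}\label{cut}
\Phi_jg\in\Z,\qquad g-\Psi_jg\in\Z\qquad\text{for }g\in\X,
\end{equation}
because $\Phi_i$ annihilates both functions when $i\le j-2$.

\begin{lem}\label{lem:unique}
Let $h\in L^p$, $1\le p\le\infty$. If $h$ annihilates $\X$, then $h=0$. If $h$ annihilates $\Z$, then $h=\Psi_jh$ for all $j$, and $h=0$ provided $p<\infty$.
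\end{lem}

\begin{proof}
The first claim follows from $C_0^\infty(\Omega)\subset\X$. If $h$ annihilates $\Z$, then $h-\Psi_jh$ annihilates $\X$ by \eqref{cut}, so $h=\Psi_jh$. Hence $\|h\|_\infty\le C2^{jd/p}\|h\|_p$ by \eqref{dyadic}, and we let $j\to-\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}

\begin{proof}[Proof of {\rm (i)} and {\rm (iii)}]
By Lemmas \ref{lem:test} and \ref{lem:unique}, $\Lambda^s$ is an isometry of $E^s_p$ onto $L^p$, or onto $L^\infty/\N$ in the case of $\dot H^s_\infty(A)$. Since $\N$ is closed, this proves completeness and (iii). For $g\in\T$, the norm $\|g\|_{E^s_p}$ is at most $\|\Lambda^sg\|_p$, and
\begin{equation}\label{pair}
|\langle f,g\rangle|=|\langle\Lambda^sf,\Lambda^{-s}g\rangle|\le\|f\|_{E^s_p}\|\Lambda^{-s}g\|_{p'}.
\end{equation}
Both $\|\Lambda^sg\|_p$ and $\|\Lambda^{-s}g\|_{p'}$ are continuous semi-norms on $\T$, so the two embeddings are continuous. The first is injective by Lemma~\ref{lem:unique}, as $\T\subset L^2$.
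\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
These isometries turn $(L^p)'=L^{p'}$ into $(E^s_p)'=E^{-s}_{p'}$, with the pairing $\langle\Lambda^{-s}f,\Lambda^sg\rangle$, unless $E^s_p=\dot H^s_1(A)$ and $\N\neq0$.

In this exceptional case it remains to show $L^\infty/\N\cong L^\infty$. We quote, here only, the fact that $L^\infty(\Omega)$ and all its infinite-dimensional complemented subspaces are isomorphic to $\ell^\infty$ \cite{Pe,Li}. Let $\Pi h$ be the weak-$*$ limit of $\Psi_{-i}h$ along a fixed free ultrafilter on $\mathbb N$. By \eqref{dyadic}, $\Pi$ is bounded on $L^\infty$. It takes values in $\N$, because $\Psi_{-i}g\to0$ in $L^1$ for $g\in\Z$, and it fixes $\N$ pointwise by Lemma~\ref{lem:unique}. So $L^\infty/\N$ is isomorphic to the complemented subspace $\ker\Pi$, which contains $L^1\cap L^\infty$ by \eqref{dyadic}.
\end{proof}

\begin{proof}[Proof of {\rm (iv)}]
We may assume that $\gamma=d(1/r-1/p)>0$; note that $\gamma<d$. For $g\in\T$, the spectral theorem and \eqref{gauss} give
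\[
|\Lambda^{-\gamma}g|=\frac1{\Gamma(\gamma/2)}\Big|\int_0^\infty t^{\gamma/2-1}e^{-t\Lambda^2}g\dd t\Big|\le C\,|\cdot|^{\gamma-d}*|g|,
\]
where the improper integral converges in $L^2$. The Hardy--Littlewood--Sobolev inequality \cite[Chapter V, \S1.2]{St} says that convolution with $|\cdot|^{\gamma-d}$ is bounded from $L^a(\R^d)$ to $L^b(\R^d)$ if $1<a<b<\infty$ and $1/a-1/b=\gamma/d$. With $a=p'$ and $b=r'$, it yields
\[
|\langle\Lambda^sf,g\rangle|\le\|f\|_{E^{s+\gamma}_r}\|\Lambda^{-\gamma}g\|_{r'}\le C\|f\|_{E^{s+\gamma}_r}\|g\|_{p'}.
\]
By the Hahn--Banach theorem and $(L^{p'})'=L^p$, we get $\|\Lambda^sf\|_p\le C\|f\|_{E^{s+\gamma}_r}$.
\end{proof}

\begin{proof}[Proof of {\rm (v)}]
Let $f\in\dot H^s_p(A)$ and $g\in\X$. By \eqref{cut}, \eqref{pair} and \eqref{bern},
\[
\sum_{j\in\mathbb Z}|\langle f,\Phi_jg\rangle|\le C\|f\|_{\dot H^s_p}\sum_{j\in\mathbb Z}2^{(d/p-s)j}\|\Phi_jg\|_1\le C\|f\|_{\dot H^s_p}\,p_m(g)
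\]
if $m>d/p-s$. For $j\le0$ we used $s<d/p$ and $\|\Phi_jg\|_1\le C\|g\|_1$. Thus $\langle Jf,g\rangle=\sum_j\langle f,\Phi_jg\rangle$ defines $Jf\in\X'$, and the series converges uniformly on $\{p_m\le1\}$. By \eqref{pair} and Lemma~\ref{lem:test} (iii), $Jf$ extends $f$. For any extension $\tilde f\in\X'$ of $f$ we have $\langle\Phi_j\tilde f,g\rangle=\langle f,\Phi_jg\rangle$, so that $\sum_j\Phi_j\tilde f=Jf$. Hence $Jf$ is the unique extension satisfying $\tilde f=\sum_j\Phi_j\tilde f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

Let $h\in L^{r_0}$ represent $A^{s_0/2}f$, and put
\[
U=\|f\|_r,\qquad V=\|h\|_{r_0},\qquad f_j=A^{s/2}\Phi_jf.
\]
We may assume $U,V>0$, since otherwise $f=0$ in $\Z'$. Testing against $C_0^\infty(\Omega)$ and using \eqref{cut}, we see that $\Phi_jf=A^{-s_0/2}\Phi_jh$ almost everywhere. It suffices to prove
\begin{equation}\label{goal}
\Big\|\sum_{j\in\mathbb Z}|f_j|\Big\|_p\le CU^\theta V^{1-\theta},
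\end{equation}
for then $\sum_jf_j$ represents $A^{s/2}f$, by dominated convergence and Lemma~\ref{lem:test} (iii).

\vskip2mm
\noindent\underline{Cases (a) and (b)}.
For $0<\eta<1$ define $r_\eta$ by $1/r_\eta=\eta/r+(1-\eta)/r_0$. Then \eqref{scaling} implies
\begin{equation}\label{affine}
s+d\Big(\frac1{r_\eta}-\frac1p\Big)-(1-\eta)s_0=\beta(\eta-\theta).
\end{equation}
We have $r_\eta\le p$ for all $\eta$ near $\theta$. This is clear in case (a), and in case (b) we get $1/r_\theta>1/p$ from \eqref{affine}. By \eqref{dyadic}, $\|\Phi_jf\|_r\le CU$ and $\|\Phi_jf\|_{r_0}\le C2^{-s_0j}V$. For such $\eta$, \eqref{bern}, H\"older's inequality and \eqref{affine} therefore give
\[
\|f_j\|_p\le C2^{\beta(\eta-\theta)j}U^\eta V^{1-\eta}=CU^\theta V^{1-\theta}x_j^{\eta-\theta},\qquad x_j=2^{\beta j}U/V.
\]
Taking $\eta=\theta\pm\varepsilon$ with a small $\varepsilon>0$, we obtain
\[
\|f_j\|_p\le CU^\theta V^{1-\theta}\min\{x_j,x_j^{-1}\}^\varepsilon .
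\]
The sum of the last factor over $j$ is at most $2/(1-2^{-|\beta|\varepsilon})$. This proves \eqref{goal}.

\vskip2mm
\noindent\underline{Case (c)}.
The Hardy--Littlewood maximal operator $M$ is bounded on $L^q$ for $1<q\le\infty$, and $k_u*|h|\le CMh$ uniformly in $u$ \cite[Chapter I, \S1; Chapter III, \S2.2]{St}. Hence \eqref{pointwise} gives
\[
|f_j|\le C\min\{2^{sj}Mf,\ 2^{(s-s_0)j}Mh\}.
\]
Since $0<s<s_0$ and $s/s_0=1-\theta$, splitting the sum at $2^{s_0j}=Mh/Mf$ yields
\[
\sum_{j\in\mathbb Z}|f_j|\le C(Mf)^\theta(Mh)^{1-\theta}.
\]
By \eqref{scaling} we have $1/p=\theta/r+(1-\theta)/r_0$, so H\"older's inequality proves \eqref{goal}.
\hfill$\Box$

\section{Proof of Theorem~\ref{thm:3}}

Let $\sigma\ge0$, $\operatorname{Re}z>0$ and $F(u)=u^{\sigma/2}e^{-zu^{\alpha/2}}$. Differentiation gives
\begin{equation}\label{mu}
\mu_F(u)=u^{\sigma/2-1}\,Q_\sigma(zu^{\alpha/2})\,e^{-zu^{\alpha/2}},
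\end{equation}
where $Q_\sigma$ is a polynomial independent of $z$, and $Q_0(0)=0$. Thus $F$ is admissible, both for $\sigma>0$ and for $\sigma=0$. In particular $S(z)=e^{-zA^{\alpha/2}}$ acts on $L^p$, $\T$ and $\T'$. If $h$ represents $\Lambda^sf$, then $S(z)h$ represents $\Lambda^sS(z)f$. It is therefore enough to work on $L^p$. Bounds and power series pass from $L^\infty$ to $L^\infty/\N$, because every $S(z)$ preserves the closed subspace $\N$.

\begin{proof}[Proof of {\rm (i)} and {\rm (ii)}]
Insert \eqref{mu} with $z=t$ in \eqref{main} and substitute $v=tu^{\alpha/2}$. Since $e^{-v}\le e^{-\kappa t}e^{-v/2}$ for $v\ge2\kappa t$,
\begin{align*}
\|A^{\sigma/2}S(t)\|_{p_1\to p_2}
&\le Ct^{-(\sigma+\delta)/\alpha}\int_{2\kappa t}^\infty v^{(\sigma+\delta)/\alpha}|Q_\sigma(v)|e^{-v}\,\frac{{\rm d}v}v\\
&\le Ct^{-(\sigma+\delta)/\alpha}e^{-\kappa t}.
\end{align*}
The case $\sigma=0$ gives (i), and (ii) for $s_1=s_2$. The case $\sigma=s_2-s_1>0$ gives the homogeneous estimate in (ii). The non-homogeneous one follows because, by \eqref{stein},
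\[
(1+A)^{\sigma/2}S(t)=W_\sigma(A)\big(S(t)+A^{\sigma/2}S(t)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm (iii)}]
For $\sigma=0$, denote the function \eqref{mu} by $\mu_z$. It is holomorphic in $z$ for each $u$, and is dominated by $Cu^{\alpha/2-1}e^{-cu^{\alpha/2}}$ with $c>0$, locally uniformly in $z$. So $z\mapsto\mu_z$ is holomorphic with values in $L^1(0,\infty)$. By Lemma~\ref{lem:riesz}, $\mu\mapsto\int R_u\,\mu(u)\dd u$ is a bounded linear map from $L^1(0,\infty)$ to $\mathcal L(L^q)$. Hence
\begin{equation}\label{holo}
z\mapsto S(z)\in\mathcal L(L^q)\ \text{ is holomorphic for }\operatorname{Re}z>0,\quad 1\le q\le\infty.
\end{equation}
For $g\in\X$ the spectral theorem gives, in $L^2$,
\begin{equation}\label{ftc}
g-S(t)g=\int_0^tS(\tau)A^{\alpha/2}g\dd\tau .
\end{equation}
By Lemma~\ref{lem:test}, part (i) above and \eqref{holo}, the integrand is bounded and continuous on $(0,t]$ with values in every $L^q$. So \eqref{ftc} holds in every $L^q$, and $\|g-S(t)g\|_q=O(t)$. For $p<\infty$, the density of $\X$ and the uniform bound in (i) give $S(t)\to1$ strongly on $L^p$. Consequently, for $h\in L^\infty$ and $b\in L^1$,
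\[
\langle S(t)h-h,b\rangle=\langle h,S(t)b-b\rangle\to0 .
\]
The choice $b=\overline{\Lambda^{-s}g}$, $g\in E^{-s}_1$, settles the case $p=\infty$.
\end{proof}

\begin{proof}[Proof of {\rm (iv)}]
Holomorphy is \eqref{holo}. The norm $\|\mu_z\|_{L^1(0,\infty)}$ is continuous in $z$ and depends only on $\arg z$, which gives the bound on sectors. For $p<\infty$, $S$ is thus an analytic $C_0$-semigroup on $L^p$, by (iii). Let $-B$ be its generator. Pairing \eqref{ftc} with $h\in L^p$, we get for $g\in\T$
\[
\langle h-S(t)h,g\rangle=\int_0^t\langle S(\tau)h,A^{\alpha/2}g\rangle\dd\tau=\int_0^t\langle A^{\alpha/2}h,S(\tau)g\rangle\dd\tau .
\]
If $h\in\mathcal D(B)$, we divide the first equality by $t$ and let $t\to0$, and find that $Bh$ represents $A^{\alpha/2}h$. Conversely, if $b\in L^p$ represents $A^{\alpha/2}h$, the second equality and Lemma~\ref{lem:unique} give $h-S(t)h=\int_0^tS(\tau)b\dd\tau$, whence $h\in\mathcal D(B)$.

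The generator on $E^s_p$ is therefore $-A^{\alpha/2}$, with domain
\[
\{f\in E^s_p\mid A^{\alpha/2}f\in E^s_p\}.
\]
In the homogeneous case this is $\dot H^s_p(A)\cap\dot H^{s+\alpha}_p(A)$. In the non-homogeneous case it is $H^{s+\alpha}_p(A)$, by \eqref{stein} and the boundedness of $W_\alpha(A)^{\pm1}$ and $(1+A)^{-\alpha/2}$ on $L^p$.
\end{proof}

\end{document}
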